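\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=.4ex}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\co}{\overline}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\title[A short proof of the approximate cactus theorem]
{A short proof of the approximate cactus theorem for vertex-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

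\begin{document}

\begin{abstract}
By a theorem of Dinitz, Karzanov and Lomonosov, one cactus describes all
minimum edge-cuts of a graph. Bourneuf, Carmesin, Kurkofka and Planken recently
found an approximate counterpart for vertex-separations: in a
$(q,k-1)$-unbreakable graph, one cactus-decomposition displays all separations
of order at most~$k$, up to an error of $2^{(q+k)^{O(1)}}$ vertices. We give a
short, self-contained proof of their theorem, which also lowers the error to
$30k^2(q+k)$.

We pack the graph with terminals that every separation of order at most $k$ can
avoid after a bounded change. On the terminals, the cactus structure is exact
and classical. Submodularity then lifts it to the graph.
\end{abstract}

\maketitle

\section{Introduction}

Dinitz, Karzanov and Lomonosov~\cite{DKL} showed in 1976 that the minimum
edge-cuts of a graph can be read off a cactus. Tutte's
decomposition~\cite{Tutte} does the same for the $2$-separations of a
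$2$-connected graph. Beyond connectivity two, ordinary vertex-separations admit
no exact description of this kind, although modified separations lead to
Tutte-type theorems for connectivity three and four~\cite{CK,KP}.

Bourneuf, Carmesin, Kurkofka and Planken~\cite{BCKP} discovered that a cactus
suffices for every connectivity once a bounded error is tolerated. The error is
measured by the \emph{edit-distance}
$\max\{|A\triangle A'|,|B\triangle B'|\}$ between separations $(A,B)$ and
$(A',B')$. We reprove their result with a polynomial bound. The definition of
cactus-decompositions is recalled in Section~\ref{sec:shores}.

\begin{theorem}[The $k$-connected case]\label{thm:kcon}
Every $k$-connected graph has a cactus-decomposition along $k$-separations that
displays each $k$-separation up to edit-distance $30k^3$.
\end{theorem}

The full result needs only approximate connectivity. A graph is
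\emph{$(q,k-1)$-unbreakable} if $|A\sm B|\le q$ or $|B\sm A|\le q$ for each of
its separations $(A,B)$ of order less than~$k$. Theorem~\ref{thm:kcon} is the
case $q=0$ of the following.

\begin{theorem}[Main theorem]\label{thm:main}
Let $q,k\in\mathbb N$, and let $G$ be a $(q,k-1)$-unbreakable graph. Then $G$
has a cactus-decomposition with the following properties.
\begin{enumerate}
\item Apart from $(V(G),\emptyset)$ and $(\emptyset,V(G))$, all displayed
separations have order~$k$.
\item Each separation of $G$ of order at most $k$ lies within edit-distance
$30k^2(q+k)$ of a displayed one.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.2]{BCKP}, where the bound is $2^{(q+k)^{O(1)}}$. The
proof there combines three-dimensional corner diagrams, covering spaces, an
analysis of torsos and a reduction to narrow graphs. Ours uses none of these
and quotes no external result. In exchange, our decomposition depends on
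arbitrary choices, and we do not recover the canonical flowers that are also
constructed in~\cite{BCKP}.

\subsection{A short outline of the proof}
We encode a separation by the set of vertices and edges on one of its sides,
and call this set a \emph{shore} if the order is at most~$k$.

\smallskip
\textbf{Step 1: Finding the terminals.}
We choose a root and a maximal family of disjoint minimal shores of a certain
kind, the \emph{terminals}. One may picture short subpaths of a long cycle, or
single vertices in the large class of $K_{k,n}$. Three things hold. Cutting
terminals off from the root costs at least $k$ vertices. A shore that avoids the
root and the terminals is small. Finally, a bounded change turns any shore into
one that splits neither the root nor a terminal.

\smallskip
\textbf{Step 2: The exact structure on the terminals.}
After that change, a shore is described by its \emph{trace}, the set of
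terminals it includes. Traces can be uncrossed with no error at all. So they are
represented by a tree whose nodes are prime, linear or complete.

\smallskip
\textbf{Step 3: Lifting the structure to the graph.}
We realise each node of this tree by the smallest shore with that trace, and
let its children greedily share out this shore. Linear nodes become cycles and
complete nodes become $P$-nodes. Along each edge of the tree we insert a maximal
chain of shores. Every error that arises is a union of a few shores without
terminals, and hence is small.

\subsection{Related work}
The theorem and the notion of a cactus-decomposition are due to~\cite{BCKP}.
That paper also singles out separators that leave many components. Our proof of
Key Lemma~\ref{key:flower}\,\ref{fl:linear} is a variant of a submodularity
argument from its Section~3.

The closest precedent for our method is the connectivity carcass of Dinitz and
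Vainshtein~\cite{DV}, see also~\cite{BP}. It describes the minimum edge-cuts that
separate a \emph{given} set of terminals by a cactus on their traces. Smallest
and largest cuts with a prescribed trace are standard tools in that
setting~\cite{DV,HHS}. Evangelidou and Papasoglu~\cite{EP}, for edge-cuts, and
Wilkes~\cite{Wilkes}, for vertex-cuts, describe how minimum cuts partition the
ends of an infinite graph. Our terminals play the role of these ends. The new
ingredients here are the choice of the terminals, and the fact that this choice
lets the traces control all separations up to a bounded number of vertices.

The use of minimal sides goes back to the theory of atoms~\cite{Mader}, and our
encoding of separations is essentially that of~\cite{RS}. The lemma behind
Step~2 is the representation theorem for weakly partitive
families~\cite{CHM,CE,FJ}; we include a proof. Its linear and complete nodes
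correspond to the daisies and anemones of matroid theory~\cite{OSW,AO,CW}.

\subsection{Organisation of the paper}
Section~\ref{sec:shores} fixes the notation. Steps~1 and~2 are carried out in
Sections~\ref{sec:terminals} and~\ref{sec:traces}. Step~3 occupies
Sections~\ref{sec:flowers} and~\ref{sec:chains}, and Section~\ref{sec:cactus}
assembles the cactus.

\section{Separations and shores}\label{sec:shores}

\subsection{Cactus-decompositions}
Graphs are finite. A \emph{separation} of $G=(V,E)$ is a pair $(A,B)$ with
$A\cup B=V$ and no edge between $A\sm B$ and $B\sm A$. Its \emph{order} is
$|A\cap B|$.

Following~\cite{BCKP}, a \emph{cactus-decomposition} of $G$ consists of a
connected graph $C$ with pairwise vertex-disjoint cycles, a set of distinguished
nodes of $C$ called \emph{$P$-nodes}, and a \emph{bag} $W_t\se V$ for each
node~$t$. Each vertex and each edge of $G$ must lie in some bag, and the nodes
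whose bags contain a given vertex must induce a connected subgraph of~$C$.

A bipartition $(U,U')$ of $V(C)$, possibly with an empty class, \emph{induces}
the separation $(\bigcup_{t\in U}W_t,\bigcup_{t\in U'}W_t)$. This separation is
\emph{displayed} if the set of $U$--$U'$ edges has size at most one, or consists
of two edges of one cycle, or consists of edges at one $P$-node.

For $k=0$, Theorem~\ref{thm:main} is witnessed by a star whose centre is a
$P$-node with empty bag and whose leaves carry the components of~$G$. So we work
in the following setting.

\begin{setting}\label{set}
Let $k\ge1$, let $G=(V,E)$ be $(q,k-1)$-unbreakable, and put
\[
p:=q+k\qquad\text{and}\qquad s:=4kp .
\]
\end{setting}

\subsection{Shores}
Let $\Omega:=V\cup E$ be the set of \emph{elements}. An edge is \emph{incident}
with its ends, and a vertex is incident with itself and with no other vertex.
For $X\se\Omega$, let $\co X:=\Omega\sm X$, and let $V(X)$ be the set of vertices
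incident with an element of~$X$. We define the \emph{boundary} $\partial X$, its
size, and the \emph{weight} $w(X)$ by
\[
\partial X:=V(X)\cap V(\co X),\qquad \lambda(X):=|\partial X|,\qquad
w(X):=|X\cap V| .
\]
Then $\sigma(X):=(V(X),V(\co X))$ is a separation of order
$\lambda(X)=\lambda(\co X)$. We call $X$ a \emph{shore} if $\lambda(X)\le k$. The
\emph{distance} between $X$ and $Y$ is $w(X\triangle Y)$. We say that $Y$
\emph{splits} $X$ if $X$ meets both $Y$ and~$\co Y$.

The boundaries of $X\cap Y$, $X\cup Y$ and $X\sm Y$ are subsets of
$\partial X\cup\partial Y$. A vertex in both $\partial(X\cap Y)$ and
$\partial(X\cup Y)$ lies in both $\partial X$ and $\partial Y$. Hence
\begin{align}
\lambda(X\cap Y)+\lambda(X\cup Y)&\le\lambda(X)+\lambda(Y),\label{eq:sub}\\
\lambda(X\sm Y)+\lambda(Y\sm X)&\le\lambda(X)+\lambda(Y).\label{eq:pos}
\end{align}
Here \eqref{eq:sub} holds for the contribution of each vertex separately, and
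\eqref{eq:pos} is \eqref{eq:sub} for $X$ and~$\co Y$. Next,
\begin{equation}\label{eq:free}
\text{if $\partial X\se V(\co Y)$, then $\partial(Y\cap X)\se\partial Y$ and
$\partial(Y\sm X)\se\partial Y$,}
\end{equation}
because a vertex in one of these two boundaries lies in $V(Y)$ and in
$\partial X\cup\partial Y\se V(\co Y)$. Finally, if $\lambda(X)<k$, then
unbreakability gives $|V(X)|<p$ or $|V(\co X)|<p$. Thus
\begin{equation}\label{eq:unb}
\text{if $w(X)\ge p$ and $w(\co X)\ge p$, then $\lambda(X)\ge k$.}
\end{equation}

\begin{lemma}\label{lem:translate}
For every separation $(A,B)$ of order at most $k$ there is a shore $Y$ such
that, for all shores $D$, the edit-distance between $(A,B)$ and $\sigma(D)$ is at
most $w(Y\triangle D)+2k$.
\end{lemma}

\begin{proof}
Let $Y:=A\cup E(G[A])$. Then $V(Y)=A$ and $V(\co Y)\se B$, so $Y$ is a shore.
Let $v$ be a vertex outside $(Y\triangle D)\cup(A\cap B)\cup\partial D$. If
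$v\in Y$, then $v$ lies in $A\sm B$ and in $V(D)\sm V(\co D)$. Otherwise it lies
in $B\sm A$ and in $V(\co D)\sm V(D)$.
\end{proof}

\section{Finding the terminals}\label{sec:terminals}

This section is devoted to the following statement.

\begin{keylemma}\label{key:terminals}
Assume Setting~\ref{set}, and assume that some shore and its complement both
have weight at least~$s$. Then there are a nonempty shore $R$, the \emph{root},
and a nonempty set $\cT$ of pairwise disjoint nonempty shores included
in~$\co R$, the \emph{terminals}, such that:
\begin{enumerate}[label={\normalfont(T\arabic*)}]
\item\label{T1} if $X\se\co R$ has weight at least $p$ or includes a terminal,
then $\lambda(X)\ge k$;
\item\label{T2} every shore $X\se\co R$ that meets no terminal has weight less
than~$s$;
\item\label{T3} every shore is at distance at most $(k+1)s$ from a shore that
splits neither $R$ nor any terminal.
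\end{enumerate}
\end{keylemma}

Let $R$ be inclusion-minimal among the shores with $w(R)\ge2p$ and
$w(\co R)\ge s$. By~\eqref{eq:unb}, every $X\se\co R$ with $w(X)\ge p$ satisfies
$\lambda(X)\ge k$.

For a nonempty connected set $K\se V$, let $\langle K\rangle$ be the set of
elements incident with a vertex of~$K$. It has weight $|K|$ and boundary $N(K)$.
As $K$ is connected, a set $Y$ can split $\langle K\rangle$ only if $\partial Y$
meets~$K$. If $S:=N(K)$ has size exactly $k$, we call $\langle K\rangle$ a
\emph{lobe at}~$S$. Distinct lobes at $S$ are disjoint, and
\begin{equation}\label{eq:few}
\text{a shore splits at most $k$ members of any family of disjoint lobes.}
\end{equation}

A lobe is \emph{heavy} if its weight is at least $2p$, and \emph{light}
otherwise. A set $S$ is \emph{crowded} if the light lobes at $S$ have total
weight at least $3kp$. By~\eqref{eq:few},
\begin{equation}\label{eq:crowded}
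\begin{gathered}
\text{if $S$ is crowded and $Y$ is a shore, then the lobes at $S$}\\
\text{that $Y$ does not split have total weight at least $p$.}
\end{gathered}
\end{equation}
A \emph{candidate} is a lobe included in $\co R$ that is heavy or has a crowded
boundary. Let $\cT$ be a maximal family of pairwise disjoint inclusion-minimal
candidates.

\begin{lemma}\label{lem:candidate}
Every shore $X\se\co R$ with $w(X)\ge s$ includes a candidate.
\end{lemma}

\begin{proof}
The set $S:=\partial X$ has size exactly~$k$. For each component $K$ of $G-S$,
the set $\langle K\rangle$ lies in $X$ or in~$\co X$. Fix $v\in S$, and take the
union of all such sets $\langle K\rangle\se X$ with $v\notin N(K)$. Its boundary
lies in $S\sm\{v\}$, so its weight is at most $p-1$. Summing over $v$ and adding
the vertices of $S$ accounts for weight at most~$kp$. Hence the lobes at $S$
inside $X$ have total weight at least $3kp$. Either one of them is heavy, or $S$
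is crowded.
\end{proof}

\begin{lemma}\label{lem:move}
Let $Z$ be the root or a terminal, and let $Y$ be a shore that splits~$Z$. Then
$Y\cup Z$ or $Y\sm Z$ is a shore at distance less than $s$ from~$Y$.
\end{lemma}

\begin{proof}
The assertion is unchanged if we replace $Y$ by $\co Y$.

\emph{Case 1: $Z$ is a light terminal.} Then $\partial Z$ is crowded. By
\eqref{eq:crowded}, some lobe at $\partial Z$ is not split by $Y$, and we may
assume that it lies in~$\co Y$. So $\partial Z\se V(\co Y)$, and $Y\sm Z$ is a
shore by~\eqref{eq:free}. Its distance from $Y$ is at most $w(Z)<2p$.

\emph{Case 2: $Z$ is the root or a heavy terminal.} Then $w(Z)\ge2p$ and
$w(\co Z)\ge2p$. Every shore properly included in $Z$ has weight less than $s$,
by the minimality of $Z$ and, for a terminal, Lemma~\ref{lem:candidate}. We may
assume that $w(\co Z\cap\co Y)\ge p$. Then $\lambda(Y\cup Z)\ge k$
by~\eqref{eq:unb}, so $Y\cap Z$ is a shore by~\eqref{eq:sub}. Hence
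$w(Y\cap Z)<s$.

If $w(Z\sm Y)\ge p$, then $Y\sm Z$ is a shore by \eqref{eq:unb}
and~\eqref{eq:pos}, at distance $w(Y\cap Z)<s$ from~$Y$. Otherwise
$w(Y\cap Z)\ge p$. Then $Y\cup Z$ is a shore by \eqref{eq:unb}
and~\eqref{eq:sub}, at distance $w(Z\sm Y)<p$ from~$Y$.
\end{proof}

\begin{proof}[Proof of Key Lemma~\ref{key:terminals}]
Lemma~\ref{lem:candidate} and the maximality of $\cT$ give~\ref{T2}. Applied to
$\co R$, this shows that $\cT\neq\emptyset$.

For \ref{T1}, it remains to consider a shore $X$ with $w(X)<p$ that includes a
terminal~$T$. Then $T$ is light, so $\partial T$ is crowded.
By~\eqref{eq:crowded}, some lobe at $\partial T$ lies in~$\co X$. Therefore
$\partial T\se\partial X$, and $\lambda(X)\ge k$.

For \ref{T3}, recall from~\eqref{eq:few} that a shore splits at most $k$
terminals. Apply Lemma~\ref{lem:move} to each of these in turn, and to $R$ if it
is split. Each step changes the shore only inside the set being treated, so it
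creates no new splits.
\end{proof}

\section{The structure of the traces}\label{sec:traces}

Until the final proof, we fix $R$ and $\cT$ as in Key Lemma~\ref{key:terminals}.
A set is \emph{clean} if it is included in $\co R$ and splits no terminal. Its
\emph{trace} is the set of terminals that it includes. Unions, intersections and
differences of clean sets are clean, and traces respect these operations. A clean
set is \emph{big} if its trace is nonempty or its weight is at least~$p$.

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $X$ and $Y$ be clean shores.
\begin{enumerate}
\item\label{U:cap} If $X\cup Y$ is big, then $X\cap Y$ is a shore.
\item\label{U:cup} If $X\cap Y$ is big, then $X\cup Y$ is a shore.
\item\label{U:minus} If $Y\sm X$ is big, then $X\sm Y$ is a shore.
\item\label{U:small} If $X$ has empty trace, then $w(X)<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{U:cap}--\ref{U:minus}, combine \ref{T1} with \eqref{eq:sub}
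and~\eqref{eq:pos}. Item~\ref{U:small} is~\ref{T2}.
\end{proof}

Let $\cF$ be the family of nonempty traces of clean shores. It contains all
singletons, and it contains $\cT$, the trace of~$\co R$. Two sets \emph{overlap}
if they meet and neither includes the other. By Lemma~\ref{lem:uncross}, the
intersection, the union and both differences of two overlapping members of $\cF$
are in~$\cF$. The rest of this section uses only these facts.

A member of $\cF$ is \emph{strong} if it overlaps no member. The \emph{children}
$I_1,\dots,I_n$ of a strong member $I$ are its maximal strong proper subsets.
They partition $I$ unless $I$ is a singleton, in which case $n=0$. We call $I$
\begin{itemize}
\item \emph{prime} if no union of at least two but not all children is in~$\cF$;
\item \emph{linear} if $n\ge3$ and, for a suitable numbering, the unions of
children in $\cF$ are exactly the sets $I_a\cup I_{a+1}\cup\dots\cup I_b$;
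\item \emph{complete} if $n\ge3$ and all nonempty unions of children are
in~$\cF$.
\end{itemize}
We always number the children of a linear member in this way.

\begin{lemma}[\cite{CHM,CE}]\label{lem:partitive}
Every strong member is prime, linear or complete. If $J\in\cF$ is not strong,
then the smallest strong member $I\supseteq J$ is linear or complete, and $J$ is
a union of children of~$I$.
\end{lemma}

\begin{proof}
Let $J$ and $I$ be as in the second assertion. The set $J$ overlaps no child of
$I$ and lies in none. So it is a union of at least two but not all children, and
$I$ is not prime.

It remains to show that a strong member $I$ that is not prime is linear or
complete. Let $\cG:=\{A\se[n]:\bigcup_{i\in A}I_i\in\cF\}$, which inherits the
closure properties of~$\cF$. Let $A\in\cG$ with $1<|A|<n$. The corresponding
union is not strong, so some $J'\in\cF$ overlaps it. Since $J'$ overlaps neither
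$I$ nor a child, it is a union of children. Thus $A$ is overlapped by a member
of~$\cG$.

Let $\Gamma$ be the graph on $[n]$ whose edges are the two-element members
of~$\cG$. We show by induction on $|A|$ that each $A\in\cG\sm\{[n]\}$ is
connected in~$\Gamma$. Let $|A|\ge3$. An overlapping member divides $A$ into two
members $A_1$ and $A_2$, say with $|A_1|\ge2$. Let $A'\in\cG$ overlap~$A_1$. If
$A'\se A$, put $A_3:=A'$. Otherwise $A'$ overlaps $A$, and we let $A_3$ be one of
$A\cap A'$ and $A\sm A'$ that meets~$A_2$. In both cases $A_3\subsetneq A$ is a
member that meets $A_1$ and~$A_2$. These three sets are connected by induction,
and hence so is~$A$.

As $I$ is not prime, there is a maximal member $A$ with $1<|A|<n$. Its union with
an overlapping member is $[n]$, so $\Gamma$ is connected too. Conversely, every
nonempty connected set is in $\cG$, as we can build it by adding one overlapping
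edge at a time. So it suffices to show that $\Gamma$ is a path or a complete
graph.

If a vertex $v$ has distinct neighbours $a,b,c$, then
$\{a,b\}=\{a,v,b\}\sm\{v,c\}$ is an edge. Hence a vertex of degree at least three
forms a clique with its neighbours, which therefore have degree at least three as
well. If there is such a vertex, then $\Gamma$ is complete, since it is
connected. Otherwise $\Gamma$ is a path or a cycle. A cycle of length at least
four is impossible: consecutive vertices $a,v,b$ would give the chord
$\{a,b\}=\{a,v,b\}\cap([n]\sm\{v\})$.
\end{proof}

\section{From traces to flowers}\label{sec:flowers}

We now realise the strong traces by shores.

\begin{construction}\label{con:petals}
For $I\in\cF$, let $X_I$ be the intersection of all clean shores whose trace
includes~$I$. By Lemma~\ref{lem:uncross}\,\ref{U:cap}, it is a clean shore with
trace~$I$. Note that $J\se I$ implies $X_J\se X_I$.

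Let $I$ be strong with children $I_1,\dots,I_n$. Let $M_i$ be the union of all
clean shores included in $X_I$ that have trace~$I_i$; one of them is~$X_{I_i}$.
Put
\[
P_i:=P_{I_i}:=M_i\sm(M_1\cup\dots\cup M_{i-1})\quad(1\le i\le n),
\qquad P_0:=\co{X_I}.
\]
For $i\ge1$, Lemma~\ref{lem:uncross}\,\ref{U:cup} and~\ref{U:minus} show that
$M_i$ and $P_i$ are clean shores with trace~$I_i$. Hence the sets
$P_0,\dots,P_n$, the \emph{petals} at~$I$, are pairwise disjoint, and
$X_{I_i}\se P_i\se X_I$ for $i\ge1$. By~\ref{T1}, every petal has a boundary of
size exactly~$k$. Finally, put $P_\cT:=\co R$, so that $P_J$ is defined for every
strong~$J$.
\end{construction}

At linear and complete members, the petals form an exact flower.

\begin{keylemma}\label{key:flower}
Let $I$ be linear or complete, with petals $P_0,\dots,P_n$.
\begin{enumerate}
\item\label{fl:partition} The petals partition $\Omega$.
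\item\label{fl:unions} If $J\in\cF$ is a union of children of $I$, then
$D_J:=\bigcup_{I_i\se J}P_i$ is a clean shore with trace~$J$.
\item\label{fl:linear} For each $v\in V$, the indices $i$ with $v\in V(P_i)$ form
a cyclic interval of $0,1,\dots,n$.
\item\label{fl:complete} If $I$ is complete, then all petals have the same
boundary.
\end{enumerate}
\end{keylemma}

\begin{proof}
\ref{fl:partition}. Let $1\le i<n$ and $J_i:=I_i\cup I_{i+1}\in\cF$. As $n\ge3$,
the set $J_i$ is not strong. A member $J'$ that overlaps it includes one of $I_i$
and $I_{i+1}$ and avoids the other. By Lemma~\ref{lem:uncross}, the sets
$X_{J_i}\cap X_{J'}$ and $X_{J_i}\sm X_{J'}$ are clean shores. They lie in $X_I$,
and their traces are $I_i$ and $I_{i+1}$ in some order. So
$X_{J_i}\se M_i\cup M_{i+1}$.

By Lemma~\ref{lem:uncross}\,\ref{U:cup}, the union
$X_{J_1}\cup\dots\cup X_{J_{n-1}}$ is a clean shore with trace~$I$. It therefore
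includes~$X_I$. Hence $X_I=M_1\cup\dots\cup M_n=P_1\cup\dots\cup P_n$.

\ref{fl:unions}. Start with $X_J\se X_I$. For $i=1,\dots,n$ in turn, add $P_i$ if
$I_i\se J$, and subtract it otherwise. By Lemma~\ref{lem:uncross}\,\ref{U:cup}
and~\ref{U:minus}, each step leaves a clean shore with trace~$J$. By
\ref{fl:partition}, the result is~$D_J$.

\ref{fl:linear}. The union of the petals in any cyclic interval is a shore, by
\ref{fl:unions} applied to this union or to its complement. Suppose that the
assertion fails for~$v$. Then there are petals $P_a$ and $P_b$, not incident
with~$v$, such that each of the two open arcs between $a$ and $b$ contains a
petal incident with~$v$. Let $Q$ and $Q'$ be the unions of the petals on these
arcs. The shores $P_a\cup Q$ and $P_a\cup Q'$ have intersection $P_a$ and
union~$\co{P_b}$. In~\eqref{eq:sub}, the vertex $v$ contributes two to the right
side and nothing to the left. So $\lambda(P_a)+\lambda(P_b)\le2k-2$, a
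contradiction.

\ref{fl:complete}. Now all unions of petals are shores, so the proof of
\ref{fl:linear} works for every cyclic ordering of the petals. A vertex of
$S:=\bigcup_i\partial P_i$ is incident with at least two petals. It thus misses
at most one, since otherwise some ordering would violate~\ref{fl:linear}. As
there are at least four petals, $S\se\partial(P_0\cup P_1)$. So $|S|\le k$, and
$\partial P_i=S$ for all~$i$.
\end{proof}

\section{Approximation by maximal chains}\label{sec:chains}

For each strong $J$, choose a maximal chain $\cL_J$ of clean shores $L$ with
$X_J\se L\se P_J$. It contains $X_J$ and $P_J$, and all its members have
trace~$J$. Let $\cL$ be the union of these chains. By
Construction~\ref{con:petals}, no two members of $\cL$ overlap, and for strong
$I$ the maximal members properly included in $X_I$ are the petals
$P_1,\dots,P_n$ at~$I$.

If $J\in\cF$ is not strong, let $D_J$ be the shore from Key
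Lemma~\ref{key:flower}\,\ref{fl:unions} at the smallest strong member that
includes~$J$. The shores that we will display are those in
\[
\cD:=\{\emptyset\}\cup\cL\cup\{D_J: J\in\cF\text{ is not strong}\}.
\]

\begin{keylemma}\label{key:approx}
Every clean shore is at distance at most $(k+4)s$ from a member of~$\cD$.
\end{keylemma}

We first check that the greedy choice of the petals loses little.

\begin{lemma}\label{lem:greedy}
If $Y$ is a clean shore with strong trace $J$, then $w(Y\sm P_J)\le(k+2)s$.
\end{lemma}

\begin{proof}
This is trivial for $J=\cT$. So let $J=I_i$ be a child of $I$, with petals
$P_0,\dots,P_n$ at~$I$. By Lemma~\ref{lem:uncross}, the set $Y\cap X_I$ is a
clean shore with trace~$J$, and so it lies in $M_i\se P_1\cup\dots\cup P_i$.
Hence $Y\sm P_i$ is the union of $Y\sm X_I$ and the sets $Y\cap P_j$ with
$1\le j<i$. Again by Lemma~\ref{lem:uncross}, each of these is a clean shore with
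empty trace, and has weight less than~$s$.

The sets $V(P_j)\sm\partial P_j$ are pairwise disjoint, so $\partial Y$ meets at
most $k$ of them. Let $1\le j<i$ be an index for which $\partial Y$ does not meet
this set. Then
\[
\partial(P_j\sm Y)\se V(P_j)\cap(\partial P_j\cup\partial Y)=\partial P_j .
\]
As $P_j\sm Y$ includes a terminal, equality holds by~\ref{T1}. Thus
$\partial P_j\se V(\co Y)$, and \eqref{eq:free} yields
$\partial(Y\cap P_j)\se\partial Y$. The union of $Y\cap P_j$ over all such $j$
therefore has its boundary in~$\partial Y$. So it is a single clean shore with
empty trace. We have covered $Y\sm P_i$ by at most $k+2$ sets of weight less
than~$s$.
\end{proof}

\begin{proof}[Proof of Key Lemma~\ref{key:approx}]
Let $Y$ be a clean shore with trace~$J$. We use Lemma~\ref{lem:uncross}
throughout. If $J=\emptyset$, then $Y$ is at distance less than $s$
from~$\emptyset$.

\emph{Case 1: $J\in\cF$ is not strong.} Let $J'\in\cF$ overlap~$J$. Then $Y$ is
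the union of the clean shores $Y\cap X_{J'}$ and $Y\sm X_{J'}$. Their traces are
proper subsets of $J$, so subtracting $D_J$ from either of them leaves a clean
shore with empty trace. Hence $w(Y\sm D_J)<2s$. With the roles of $Y$ and $D_J$
exchanged, we get $w(D_J\sm Y)<2s$. So the distance is less than~$4s$.

\emph{Case 2: $J$ is strong.} The set $Y':=Y\cap P_J$ is a clean shore with
$X_J\se Y'\se P_J$. By Lemma~\ref{lem:greedy}, it suffices to find $L\in\cL_J$ at
distance at most $2s$ from~$Y'$. Let $L$ be the largest member of $\cL_J$ with
$w(L\sm Y')<s$; it exists since $X_J\se Y'$. If $L=P_J$, we are done.

Otherwise let $L'$ be the successor of $L$ in the chain. Then $L'\sm Y'$ is big,
as its weight is at least~$s$. So $Y'\sm L'$ is a clean shore with empty trace,
and $w(Y'\sm L')<s$. The clean shore $(Y'\cup L)\cap L'$ lies between $L$
and~$L'$. It is not $L'$, because $w(L\sm Y')<w(L'\sm Y')$. By the maximality of
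the chain, it is~$L$. Thus $Y'\sm L=Y'\sm L'$, and $w(Y'\triangle L)<2s$.
\end{proof}

\section{The approximate cactus-decomposition}\label{sec:cactus}

It remains to display the shores in $\cD$ simultaneously.

\begin{keylemma}\label{key:cactus}
There is a cactus-decomposition of $G$ that displays $\sigma(D)$ for every
$D\in\cD$, and whose displayed separations other than $(V,\emptyset)$ and
$(\emptyset,V)$ all have order~$k$.
\end{keylemma}

\begin{proof}
\emph{The tree.} Let $H$ be the tree on $\cL\cup\{\Omega\}$ in which each
$L\in\cL$ is joined, by an edge $e_L$, to the smallest node that properly
includes it. The \emph{home} of an element is the smallest node that contains it.
For $v\in V$, let $H_v$ be the smallest subtree that contains the homes of all
elements incident with~$v$. Put $W_t:=\{v:t\in V(H_v)\}$. Each vertex and each
edge of $G$ lies in the bag of its home, so this is a tree-decomposition.

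The elements with a home below $e_L$ are exactly those of~$L$. Hence $e_L$
induces $\sigma(L)$, and the bags at its ends intersect in~$\partial L$. This
separation has order $k$ by~\ref{T1}.

\emph{The flowers.} Let $I$ be linear or complete, with petals $P_0,\dots,P_n$,
and consider the node $t:=X_I$. By Key
Lemma~\ref{key:flower}\,\ref{fl:partition}, no element has home~$t$. The
components $H_0,\dots,H_n$ of $H-t$ contain the homes of the elements of
$P_0,\dots,P_n$, respectively. So the union of the bags in $H_i$ is $V(P_i)$, and
$W_t=\bigcup_i\partial P_i$.

If $I$ is complete, we declare $t$ to be a $P$-node. If $I$ is linear, we replace
$t$ by a cycle $t_0t_1\dots t_nt_0$. The node $t_i$ receives the bag
$\partial P_i$ and takes over the edge from $t$ to~$H_i$. Doing this for all $I$
yields a connected graph $C$ with disjoint cycles.

The homes keep their bags, so all vertices and edges of $G$ are still covered.
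Let $v\in W_t$ for a replaced node~$t$. By Key
Lemma~\ref{key:flower}\,\ref{fl:linear}, the nodes $t_i$ with $v\in\partial P_i$
induce a nonempty connected subgraph of the cycle. It contains $t_i$ whenever
$H_v$ contains the edge from $t$ to~$H_i$. So the nodes of $C$ whose bags contain
$v$ induce a connected subgraph, and we have a cactus-decomposition.

\emph{The displayed separations.} The empty set of edges displays
$(\emptyset,V)=\sigma(\emptyset)$ and its inverse. The bags of a new cycle have
union $W_t$, so each bridge $e_L$ still displays $\sigma(L)$ and its inverse.

The pairs of edges on the cycle of a linear $I$ display exactly the separations
$\sigma(D)$ in which $D$ is the union of a proper nonempty cyclic interval of
petals. Either $D$ or $\co D$ is a clean shore with nonempty trace, by Key
Lemma~\ref{key:flower}\,\ref{fl:unions}. So the order is~$k$.

At the $P$-node $t$ of a complete $I$, we have $W_t=\partial P_i$ for all $i$, by
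Key Lemma~\ref{key:flower}\,\ref{fl:complete}. Consider a nonempty set of edges
at $t$, and let $D$ be the union of the corresponding petals. These edges display
$(V(D),W_t\cup V(\co D))$ and its inverse. The two sides intersect in $W_t$,
which has size~$k$, and the separation equals $\sigma(D)$ unless $D=\Omega$.

By Lemma~\ref{lem:partitive}, every $\sigma(D_J)$ arises in one of these last two
ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume Setting~\ref{set}. Suppose first that every shore or its complement
has weight less than~$s$. Then every shore is at distance less than $s$ from
$\emptyset$ or~$\Omega$. By Lemma~\ref{lem:translate}, the decomposition with a
single node is as required.

Otherwise Key Lemma~\ref{key:terminals} applies, and we take the decomposition
from Key Lemma~\ref{key:cactus}. It satisfies~(i). For~(ii), let $(A,B)$ have
order at most~$k$, and let $Y$ be the shore from Lemma~\ref{lem:translate}.
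By~\ref{T3}, it is at distance at most $(k+1)s$ from a clean shore or the
complement of one. By Key Lemma~\ref{key:approx}, it is therefore at distance at
most $(2k+5)s$ from a shore $D$ with $D\in\cD$ or $\co D\in\cD$. In either case
$\sigma(D)$ is displayed, and its edit-distance from $(A,B)$ is at most
\[
(2k+5)s+2k=4k(2k+5)(q+k)+2k\le30k^2(q+k).\qedhere
\]
\end{proof}

\section*{AI methodology}
The proof and the text were produced by an AI model, Claude. They have not been
refereed or formally verified.

\end{document}
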